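\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
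\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Algebraic d-critical flips]{Algebraic d-critical flips at arbitrary walls in Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda proved that the wall-crossings of one dimensional sheaves and of stable pairs on a Calabi--Yau 3-fold are analytic d-critical generalized flops, flips or Mori fiber spaces, and asked what happens at other walls. We show that, for any primitive class, the wall-crossing at a general point of any Bridgeland wall is an algebraic d-critical flip, flop or inverse flip, according to the sign of the Euler form. Zariski locally on the base, it is the critical locus of a polynomial function on one fixed flip or flop of relative Picard number one, which comes from a quiver with two vertices. The same conclusion holds in the two cases treated by Toda. Where several walls meet, we obtain a relative d-critical minimal model program whose outcomes are connected by flops.
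\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a smooth projective Calabi--Yau (CY) 3-fold and $v$ a primitive Chern character. A stability condition $\sigma$ on a wall, and stability conditions $\sigma^{\pm}$ in adjacent chambers, give a diagram of good moduli spaces
\begin{equation}\label{intro:wall}
M_{\sigma^+}(v) \xrightarrow{\ \pi^+\ } M_{\sigma}(v) \xleftarrow{\ \pi^-\ } M_{\sigma^-}(v).
\end{equation}
The spaces $M_{\sigma^\pm}(v)$ are d-critical loci in the sense of Joyce \cite{Jo}. Toda \cite{To} calls \eqref{intro:wall} a \emph{d-critical flip} (resp.\ \emph{flop}) if, locally on $M_\sigma(v)$, it arises from a flip (resp.\ flop) $Y^+\to Z\leftarrow Y^-$ of smooth varieties by taking the critical loci of a function pulled back from $Z$. The notion has an \emph{algebraic} version, with Zariski local charts, and an \emph{analytic} version. It also has a weaker \emph{generalized} form, in which the relative Picard number is arbitrary and a flip may contract divisors.

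The main theorem of \cite{To} (Theorem~1.1 there, proved as Theorems~8.3 and~9.13) deals with two families of walls. For one dimensional sheaves, \eqref{intro:wall} is an analytic d-critical generalized flop. For Pandharipande--Thomas (PT) stable pairs, it is an analytic d-critical generalized flip along the image of $\pi^-$, and an analytic d-critical generalized Mori fiber space (MFS) elsewhere. Whether \eqref{intro:wall} is a (generalized) d-critical flip or flop for other walls and classes is \cite[Question~4.9]{To}.

We answer this question, and we do so for the strongest of the above notions: the charts are algebraic, and the flips and flops are not generalized.

\subsection{Wall-crossing in Calabi--Yau 3-folds}
As in \cite[Section~4]{To}, we consider Bridgeland stability conditions whose stacks of semistable objects are open and of finite type, so that separated good moduli spaces exist \cite{AHLH}. On the distinguished component $\Stab^{\dag}(X)$ this is automatic, and the moduli spaces are projective schemes (see \cite{LLL} and \cite[Theorems~A and~1.9]{MY}). If $M_\sigma(v)$ is only known to be an algebraic space, our statements hold over every scheme \'etale over it.

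We call $\sigma$ a \emph{general point of a wall} if the Jordan--H\"older factors of the $\sigma$-semistable objects of class $v$ span a lattice of rank two. This excludes only the points where distinct walls meet.

\begin{thm}[Theorems \ref{thm:bridgeland}, \ref{thm:one}, \ref{thm:PT}]\label{intro:main}
\leavevmode
\begin{enumerate}
\item Let $\sigma$ be a general point of any wall for $v$. Let $e$ be the class of a Jordan--H\"older factor whose $\sigma^+$-phase is larger than that of $v$. Then \eqref{intro:wall} is an algebraic d-critical flip if $\chi(e,v)<0$, an algebraic d-critical flop if $\chi(e,v)=0$, and the inverse of an algebraic d-critical flip if $\chi(e,v)>0$.
\item The wall-crossing diagrams of one dimensional sheaves in \cite[Theorem~8.3]{To} are algebraic d-critical flops.
\item The wall-crossing diagrams of stable pairs in \cite[Theorem~9.13]{To} are diagrams of projective schemes, and are algebraic d-critical flips at every point.
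\end{enumerate}
\end{thm}

In (2) and (3) the Jordan--H\"older factors may span a lattice of any rank. These two statements imply Toda's theorem (see Remark~\ref{rmk:MFS}). All three follow from a single local model.

\begin{thm}[Theorem \ref{thm:nbhd}]\label{intro:model}
For each diagram in Theorem~\ref{intro:main} there is a quiver with two vertices and a dimension vector whose moduli spaces form a flip or flop $Y^+\to Z\leftarrow Y^-$ with the following property. Up to exchanging $+$ and $-$, the diagram is Zariski locally on its base the diagram of critical loci of a regular function on the affine variety $Z$.
\end{thm}

Only the function depends on the chart. We do not claim that one chart covers the whole base.

When several walls meet, $\pi^+$ may contract curves of both positive and negative virtual canonical degree, so that no single flip or flop describes the diagram. Example~\ref{exam:fail} shows this for stable pairs with a $B$-field. At such points we prove the following.

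\begin{thm}[Theorem \ref{thm:mmp}]\label{intro:mmp}
Let $\sigma$ be arbitrary and let $\sigma^+$ lie in an adjacent chamber. A finite sequence of algebraic d-critical flips over $M_\sigma(v)$ takes $M_{\sigma^+}(v)$ to a moduli space, possibly empty, whose virtual canonical line bundle is nef over $M_\sigma(v)$. The outcomes for different $\sigma^+$ are connected by algebraic d-critical flops. In particular, every diagram \eqref{intro:wall} factors into algebraic d-critical flips, followed by flops, followed by inverse flips.
\end{thm}

\subsection{Method and related work}
The charts in \cite{To}, and in the later papers \cite{To2,KT}, come from Ext-quivers with convergent super-potentials. They are transcendental, and their Picard numbers and birational types vary with the point of $M_\sigma(v)$. For a point with exactly two Jordan--H\"older factors, the sign rule of Theorem~\ref{intro:main}~(1) appears, analytically, in \cite[Example~6.3]{To}. Equivariant algebraic critical charts are known to exist \'etale locally \cite{KLS,Pa}. There too the group is the stabilizer of the chosen point.

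We embed the moduli stack into the representation stack of a quiver with two vertices, chosen so that its antisymmetrized Euler form agrees with $\chi$. This agreement makes the normal representation at each closed point orthogonal, and the image is then a critical locus. The embedding needs vector bundles with prescribed fibers on Zariski open sets. We obtain them from Voisin's theorem on integral Hodge classes \cite{Vo} and a gluing argument modelled on Gabber's treatment of Brauer groups of affine schemes \cite{Ga}.

The idea of embedding moduli of sheaves into moduli of a two-vertex quiver goes back to \cite{AK}, and two-vertex quivers serve as local models for the DT/PT wall in \cite{PaT}. The path used for Theorem~\ref{intro:mmp} is a linear version of the attractor flow \cite{De}. The projectivity in Theorem~\ref{intro:main}~(3) is auxiliary, and its proof adapts the argument of Mizuno--Yoshida \cite{MY} to weak stability.

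\subsection{Outline of the paper}
Section~\ref{sec:setting} contains the definitions and a setting that covers all our examples. Section~\ref{sec:quiver} constructs the model flips and flops, and Section~\ref{sec:bundles} the vector bundles. The local model is established in Section~\ref{sec:nbhd}. It is applied to Bridgeland stability in Section~\ref{sec:bridgeland}, and to one dimensional sheaves and stable pairs in Section~\ref{sec:curves}.

\subsection{Notation and convention}
We work over $\C$, and points are $\C$-points. As in \cite{To}, a CY 3-fold satisfies $K_X=0$ and $H^1(\cO_X)=0$. We write $\Gamma\subset H^{2*}(X,\Q)$ for the image of the Chern character and $\Gamma^\vee=\Hom(\Gamma,\Z)$. The Euler form $\chi$ on $\Gamma$ is skew-symmetric. We evaluate linear forms on objects through $\ch$. Fixing a curve class integrally rather than rationally selects an open and closed part of a moduli space, so we ignore torsion.

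\section{D-critical flips and moduli stacks}\label{sec:setting}
In this section we recall the definitions and isolate the properties of moduli stacks that we use.

\subsection{D-critical flips and flops}
Let $M$ be a closed subscheme with ideal $I$ of a smooth scheme $Y$. Joyce's sheaf $\mathcal{S}_M^0$ consists of the classes $\varphi\in\cO_Y/I^2$ with $d\varphi\in I\Omega_Y$ and $\varphi|_{M^{\rm red}}=0$. It does not depend on $Y$. A section $s$ is a \emph{d-critical structure} if locally one can choose $Y$ and a lift $\varphi$ of $s$ so that $I$ is the Jacobian ideal of $\varphi$. In that case we write $M=\Crit(\varphi)$. A d-critical structure on a quotient stack $[S/G]$ is a $G$-invariant d-critical structure on $S$.

\begin{prop}[{\cite[Proposition~2.7]{Jo}}]\label{prop:joyce}
Let $(M,s)$ be a d-critical locus, $x\in M$, and $M\subset Y$ a closed embedding with $Y$ smooth of dimension $\dim T_xM$. Then $M=\Crit(\varphi)$ near $x$ for every lift $\varphi\in\cO_Y$ of $s$.
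\end{prop}

Let $f^\pm\colon Y^\pm\to Z$ be projective birational morphisms from smooth varieties to a normal variety, which are isomorphisms in codimension one and satisfy $\rho(Y^\pm/Z)=1$. They form a \emph{flip} if $-K_{Y^+}$ and $K_{Y^-}$ are relatively ample. They form a \emph{flop} if both are crepant and $Y^+\dashrightarrow Y^-$ is not an isomorphism.

\begin{defi}[{\cite[Definition~3.7]{To}}]\label{defi:flip}
Let $\pi^\pm\colon M^\pm\to A$ be morphisms of schemes, with $M^\pm$ d-critical loci. They form an \emph{algebraic d-critical flip} (resp.\ \emph{flop}) if every point of $A$ has a Zariski open neighborhood $U$ with the following data: a flip (resp.\ flop) $f^\pm\colon Y^\pm\to Z$, a closed immersion $U\hookrightarrow Z$, a function $g\in\cO(Z)$, and isomorphisms $(\pi^\pm)^{-1}(U)\cong\Crit(g\circ f^\pm)$ of d-critical loci over $Z$.
\end{defi}

For a diagram of algebraic spaces we require this after base change to every scheme \'etale over $A$. When $A$ is a scheme, this includes $A$ itself.

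\begin{rmk}\label{rmk:MFS}
The definition allows $M^-$ to be empty. For example, $\mathbb{P}^{n-1}\to\mathrm{pt}\leftarrow\emptyset$ is the critical locus of $x_1y_1+x_2y_2$ on the standard flip with coordinates $x_1,\dots,x_{n+2}$ of weight $1$ and $y_1,y_2$ of weight $-1$. At a point outside the image of $\pi^-$, we may shrink a chart of a d-critical flip and discard $Y^-$. The result is a d-critical generalized MFS in the sense of \cite{To}.
\end{rmk}

\subsection{Moduli stacks on a wall}
\begin{setting}\label{setting}
Let $v\in\Gamma$ be primitive. Let $\cB$ be a full subcategory of the heart of a bounded t-structure on a triangulated subcategory of $D^b(X)$. We assume that $\cB$ is closed under kernels, cokernels and extensions, has finite length, and satisfies the following.
\begin{enumerate}
\item The objects of $\cB$ of class $v$ form an open substack $\cM$ of finite type in the stack of complexes without negative self-extensions, and $\cM$ has a separated good moduli space $\cM\to A$.
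\item The set $\Delta\subset\Gamma$ of classes of non-zero subquotients in $\cB$ of these objects is finite, and some $\ell\in\Gamma^\vee$ is positive on $\Delta$.
\end{enumerate}
\end{setting}

The stack $\cM$ has affine diagonal. Let $\cE$ be the universal complex and $\pi\colon X\times\cM\to\cM$ the projection. By \cite{BBBJ} (see \cite[Theorem~4.1]{To}), $\cM$ has a canonical d-critical structure $s$, with virtual canonical line bundle $\omega^{\rm vir}=\det \mathbf{R}\pi_*\mathbf{R}\cH om(\cE,\cE)$.

Let $v^\perp\subset\Gamma^\vee_\R$ be the space of forms vanishing on $v$. For $\theta\in v^\perp$, an object $E$ of $\cM$ is \emph{$\theta$-semistable} if $\theta(F)\le0$ for all $F\subset E$ in $\cB$. A class $e\in\Delta\setminus\{v\}$ satisfies $0<\ell(e)<\ell(v)$, so it is not proportional to $v$ and defines a hyperplane $e^\perp\subset v^\perp$. We call $\theta$ \emph{generic} if it lies on none of these hyperplanes. In that case the $\theta$-semistable objects are stable and form an open substack $\cM^\theta\subset\cM$. (Openness is known in our examples, and follows in general from Proposition~\ref{prop:embed} and Lemma~\ref{lem:dense}.) The stack $\cM^\theta$ is a $\C^*$-gerbe over an algebraic space $M^\theta\to A$, to which $s$ descends.

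\begin{defi}\label{defi:positive}
A homomorphism $d=(d_1,d_2)\colon\Gamma\to\Z^2$ is \emph{positive} if $d(\Delta)\subset\Z_{\ge0}^2\setminus\{0\}$ and $d(v)=(a,b)$ is a pair of coprime positive integers. We then put $\theta_d=bd_1-ad_2$. We say that $d$ has \emph{index} $\kappa\in\Z_{\ge0}$ if
\begin{equation}\label{eq:index}
\chi(e,e')=-\kappa\bigl(d_1(e)d_2(e')-d_2(e)d_1(e')\bigr)\quad\text{for all } e,e'\in\Delta.
\end{equation}
\end{defi}

The form $\theta_d$ is generic because $a$ and $b$ are coprime.

\begin{lem}\label{lem:dense}
The rays $\R_{>0}\theta_d$, for $d$ positive, are dense in $v^\perp$.
\end{lem}
\begin{proof}
Let $\theta\in v^\perp\cap\Gamma^\vee$, and choose $u\in\Gamma^\vee$ with $u(v)=1$. Replace $\ell$ by a multiple so that $\ell+\theta>0$ on $\Delta$, and put $c=\ell(v)$. For $N\gg0$ the map $d=(N(\ell+\theta)+u,\,N\ell)$ is positive, with $d(v)=(Nc+1,Nc)$. We have $\theta_d=N^2c\,\theta+N(cu-\ell)$, whose ray tends to that of $\theta$.
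\end{proof}

\section{Representations of two-vertex quivers}\label{sec:quiver}
In this section we construct the flips and flops used as charts. Fix $\kappa\ge0$. For $m\ge3$, let $Q_m$ be the quiver with vertices $1,2$, with $m$ loops at each vertex, $m+\kappa$ arrows from $1$ to $2$, and $m$ arrows from $2$ to $1$. Its space of representations of dimension $(a,b)$ is
\[
R=R_m=\End(\C^a\oplus\C^b)^{\oplus m}\oplus\Hom(\C^a,\C^b)^{\oplus\kappa},
\]
with the action of $G=\GL_a\times\GL_b$. Writing $|e|=e_1+e_2$, its Euler form is
\begin{equation}\label{eq:euler}
\langle e,e'\rangle=e_1e_1'+e_2e_2'-m|e||e'|-\kappa e_1e_2'.
\end{equation}

\begin{lem}\label{lem:simple}
For every non-zero dimension vector, the non-simple representations have codimension at least two in $R$.
\end{lem}
\begin{proof}
Write the dimension vector as $e+e'$ with $e,e'\neq0$. Preserving a given graded subspace of dimension $e$ imposes at least $m|e||e'|$ independent linear conditions. These subspaces form a variety of dimension $e_1e_1'+e_2e_2'\le|e||e'|$. So the codimension is at least $(m-1)|e||e'|\ge2$.
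\end{proof}

Now let $a,b$ be coprime and positive. Let $R^\pm\subset R$ be the open set of representations all of whose subrepresentations satisfy $\pm(be_1-ae_2)\le0$. Put $\overline G=G/\C^*$ and
\begin{equation}\label{dia:model}
Y^+=R^+/\overline G\xrightarrow{\ f^+\ } Z=\Spec\cO(R)^G\xleftarrow{\ f^-\ } Y^-=R^-/\overline G.
\end{equation}
Let $\cV_1,\cV_2$ be the tautological bundles on $[R/G]$, and $L=(\det\cV_1)^{-b}\otimes(\det\cV_2)^{a}$. By \cite{Ki}, the maps $R^\pm\to Y^\pm$ are $\overline G$-torsors over smooth varieties, $f^\pm$ are projective, and $R^\pm$ is the GIT semistable locus of $L^{\pm1}$. In particular $L^{\pm1}$ descends to an $f^\pm$-ample line bundle.

\begin{prop}\label{prop:model}
The diagram \eqref{dia:model} is a flip if $\kappa>0$ and a flop if $\kappa=0$.
\end{prop}
\begin{proof}
The variety $Z$ is normal, and $f^\pm$ are isomorphisms over the locus of simple representations. By Lemma~\ref{lem:simple} they are birational and isomorphisms in codimension one. The same lemma gives
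\[
\Pic(Y^\pm)=\Pic^{\overline G}(R)=\Hom(\overline G,\C^*)=\Z\cdot L.
\]
The determinant of the representation $R$ is $L^\kappa$, and that of the adjoint representation is trivial. Hence $\omega_{Y^\pm}=L^{-\kappa}$.

Suppose that $f^+$ or $f^-$ is an isomorphism. Then $L$ and $L^{-1}$ have sections which do not vanish over the image of $0\in R$ in $Z$. They extend to semi-invariants on $R$ whose product does not vanish at $0$. This is impossible, since a semi-invariant of non-trivial weight vanishes at $0$. So both maps contract a curve, and $\rho(Y^\pm/Z)=1$. Finally, $Y^+\dashrightarrow Y^-$ is not an isomorphism, because $L$ is relatively ample on one side and relatively anti-ample on the other.
\end{proof}

\section{Tautological bundles on moduli stacks}\label{sec:bundles}
In this section we construct the bundles which will be the pull-backs of $\cV_1$ and $\cV_2$. We work in Setting~\ref{setting}.

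\subsection{Tautological complexes}
\begin{lem}\label{lem:unimodular}
Every $u\in\Gamma^\vee$ is of the form $\chi(P_u,-)$ for some $P_u\in D^b(X)$.
\end{lem}
\begin{proof}
We have $H^1(\cO_X)=H^2(\cO_X)=0$, so all classes in $H^2(X,\Z)$ and $H^4(X,\Z)$ are Hodge classes. The first group is therefore generated by divisors. The second is generated by curves, since the integral Hodge conjecture holds for smooth projective 3-folds with $K_X=0$ and $H^2(\cO_X)=0$ \cite[Theorem~2]{Vo}.

Choose divisors $D_i$ and $1$-cycles $C_i$ which give dual bases modulo torsion. Then $\Gamma$ contains classes whose terms of lowest degree are $1$, $D_i$, $C_i$ and $[\mathrm{pt}]$. They form a basis of $H^{2*}(X,\Q)$. By Riemann--Roch their Gram matrix for $\chi$ is block anti-triangular, with anti-diagonal blocks $\pm\mathrm{id}$. Since $\chi$ is integral on $\Gamma$, these classes form a $\Z$-basis of $\Gamma$, and $\chi$ is unimodular.
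\end{proof}

We choose the $P_u$ so that $u\mapsto[P_u]\in K(X)$ is additive, and put
\[
\cC_u=\mathbf{R}\pi_*\mathbf{R}\cH om(P_u,\cE),\qquad \lambda(u)=(\det\cC_u)^{-1}.
\]

Let $U$ be an affine scheme of finite type with a morphism to $A$. Then $\cM_U=\cM\times_AU\to U$ is a good moduli space. Over each $p\in U$ there is a unique closed point $x$. Every object degenerates to its semisimplification, so $x$ is represented by
\begin{equation}\label{eq:poly}
E=\bigoplus_i V_i\otimes E_i,\qquad G_x=\Aut(E)=\prod_i\GL(V_i),
\end{equation}
where the $E_i$ are distinct simple objects of $\cB$. The derived fiber of $\cC_u$ at $x$ is $\bigoplus_iV_i\otimes \mathbf{R}\Hom(P_u,E_i)$. We use the following facts from \cite{Al} and \cite[Theorem~4.12]{AHR}.
\begin{enumerate}
\item[(F1)] Coherent sheaves on $\cM_U$ have no higher cohomology, and their sections form finite $\cO(U)$-modules. Hence vector bundles are projective objects, and $G_x$-equivariant maps between their fibers at $x$ extend to $\cM_U$.
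\item[(F2)] A closed substack of $\cM_U$ has closed image in $U$, and this image contains $p$ only if the substack contains $x$. Hence a map of vector bundles which is surjective at $x$ is split surjective over a neighborhood of $p$.
\item[(F3)] The point $p$ has an affine \'etale neighborhood $U_1$ such that $\cM_{U_1}\cong[\Spec B/G_x]$, with $x$ corresponding to a fixed point.
\end{enumerate}

\subsection{Zariski local vector bundles}
\begin{prop}\label{prop:bundle}
Let $u\in\Gamma^\vee$ be non-negative on $\Delta$. After replacing $U$ by a Zariski open neighborhood of $p$, there is a vector bundle $W_u$ on $\cM_U$ with $[W_u]=[\cC_u]$ in the Grothendieck group of perfect complexes. In particular $W_u|_x\cong\bigoplus_iV_i^{\oplus u(E_i)}$.
\end{prop}
\begin{proof}
Call a perfect complex \emph{linear} if, at every closed point \eqref{eq:poly}, the cohomology of its derived fiber is a sum of copies of the $V_i$. The complexes $\cC_u$ are linear. Call a linear vector bundle \emph{full} if every $V_i$ occurs in its fiber at every closed point. Call $U$ \emph{good} if $\cM_U$ carries a full bundle. Goodness is preserved by base change.

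\emph{Step 1: the proposition holds if $\cC_u$ is represented by a bounded complex $P^\bullet$ of vector bundles.} At $x$, the virtual representation $[P^{\ev}]-[P^{\od}]=\sum u(E_i)[V_i]$ is effective. By (F1) and (F2), there is a surjection $P^{\ev}\to P^{\od}$ over a neighborhood of $p$. We take $W_u$ to be its kernel.

\emph{Step 2: if $W$ is a full bundle on $\cM_U$, then every linear bundle is a summand of some $W^{\oplus n}$, and every linear complex is represented by a bounded complex of linear bundles.} Let $F$ be a coherent sheaf whose fibers at closed points are sums of copies of the $V_i$. By (F1), generators of $\Hom(W,F)$ give a surjection $W^{\oplus n}\to F$. This proves the first claim. If a linear complex $\cC$ has Tor-amplitude in $[i,j]$ with $i<j$, take $F=\cH^j(\cC)$ and lift the surjection to $W^{\oplus n}[-j]\to\cC$. The cone is linear and has Tor-amplitude in $[i,j-1]$. Since vector bundles are projective, the second claim follows by induction.

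By Steps 1 and 2, it remains to show that $p$ has a good Zariski neighborhood.

\emph{Step 3: if $P^\bullet$ is a bounded complex of linear bundles representing $\cC_\ell$, and $N>\dim U$, then $(P^{\ev})^{\oplus N}\cong W\oplus(P^{\od})^{\oplus N}$ for a full bundle $W$.} Let $\mathbb V$ be a finite dimensional vector space generating the module $\Hom((P^{\ev})^{\oplus N},(P^{\od})^{\oplus N})$. By (F2), the pairs $(\psi,p)\in\mathbb V\times U$ such that $\psi$ is not surjective at the closed point over $p$ form a closed subset. For each $p$, the space $\mathbb V$ surjects onto the space of equivariant maps between the fibers. The multiplicity of each $V_i$ in the source exceeds that in the target by $N\ell(E_i)\ge N$. So the non-surjective maps have codimension greater than $N$, and the closed subset has dimension less than $\dim\mathbb V$. A general $\psi$ is therefore surjective everywhere, and its kernel is full.

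\emph{Step 4: if $U$ is covered by good affine open subsets, then $U$ is good.} First suppose $U=U_1\cup U_2$ with $U_1,U_2$ good. Steps 2 and 3 give complexes $P_k^\bullet$ and full bundles $W_k$ over $U_k$, with the same $N$. Over the affine scheme $U_1\cap U_2$ the two complexes are homotopy equivalent, so $P_1^{\ev}\oplus P_2^{\od}\cong P_2^{\ev}\oplus P_1^{\od}$. Hence $W_1\oplus F\cong W_2\oplus F$ there, for the linear bundle $F=(P_1^{\od}\oplus P_2^{\od})^{\oplus N}$. Iterating gives $W_1^{\oplus n}\oplus F\cong W_2^{\oplus n}\oplus F$ for every $n$. For large $n$, the bundle $F$ is a summand of both $W_1^{\oplus n}$ and $W_2^{\oplus n}$. Adding its complements, we get
\[
W_1^{\oplus 2n}\cong W_1^{\oplus n}\oplus W_2^{\oplus n}\cong W_2^{\oplus 2n}.
\]
So $W_1^{\oplus2n}$ and $W_2^{\oplus2n}$ glue to a full bundle. In general, this case shows that the functions $h\in\cO(U)$ for which $U_h$ is good form an ideal. By assumption it lies in no maximal ideal, so it contains $1$.

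\emph{Step 5: conclusion.} Take $U_1$ as in (F3). On $[\Spec B/G_x]$ every perfect complex is a bounded complex of vector bundles. After shrinking $U_1$, Step 1 gives a bundle of class $[\cC_\ell]$, which is full. So $U_1$ is good.

Shrinking $U$ and $U_1$, we may assume that $U_1\to U$ is surjective and standard \'etale. Thus $U_1$ is open in $\Spec\cO(U)[t]/(q)$ for a monic polynomial $q$. Let $U'\to U$ be the finite free cover given by the splitting algebra of $q$. The roots of $q$ show that $U'\to U$ factors through $U_1$ Zariski locally on $U'$. By Step 4, $U'$ is good. The push-forward of a full bundle along $\cM_{U'}\to\cM_U$ is a vector bundle whose fiber at a closed point is filtered by fibers of the original bundle at closed points above it. Hence it is full, and $U$ is good.
\end{proof}

\section{Algebraic neighborhood theorem}\label{sec:nbhd}
In this section we prove an algebraic counterpart of the analytic neighborhood theorem \cite[Theorem~6.1]{To}.

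\subsection{The statement}
\begin{thm}\label{thm:nbhd}
In Setting~\ref{setting}, let $d$ be positive of index $\kappa$. Put $(a,b)=d(v)$ and $M^\pm=M^{\pm\theta_d}$. Let $A'$ be a scheme of finite type which is \'etale over $A$, and let $m\gg0$. Then $A'$ is covered by affine open subsets $U$, each admitting a function $g\in\cO(R_m)^G$ and an isomorphism of d-critical stacks
\[
\cM_U\cong[\Crit(g)/G].
\]
It induces a closed immersion $U\hookrightarrow Z$ and isomorphisms of d-critical loci $M^\pm\times_AU\cong\Crit(g\circ f^\pm)\subset Y^\pm$.

In particular, $M^+\to A\leftarrow M^-$ is an algebraic d-critical flip if $\kappa>0$, and an algebraic d-critical flop if $\kappa=0$.
\end{thm}

From now on $U$ is affine and \'etale over $A$. We fix $p\in U$, with closed point $x$ as in \eqref{eq:poly}. To shrink $U$ means to pass to a Zariski open neighborhood of $p$.

\subsection{Embedding into the stack of representations}
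The condition \eqref{eq:index} is not needed for the first step.

\begin{prop}\label{prop:embed}
Let $d$ be positive and $\kappa\ge0$. After shrinking $U$, there are $m$, a function $h\in\cO(R)^G$ and a closed immersion $\iota\colon\cM_U\hookrightarrow[R_h/G]$, where $R=R_m$ and $R_h=\{h\neq0\}$, such that:
\begin{enumerate}
\item $\iota^*\cV_j=W_{d_j}$ for $j=1,2$;
\item $\iota(x)=\bigoplus_iV_i\otimes T_i$, where the $T_i$ are distinct simple representations of dimension $d(E_i)$;
\item $\iota^{-1}[R^\pm/G]$ is the $\pm\theta_d$-semistable locus of $\cM_U$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $W_{d_1},W_{d_2}$ from Proposition~\ref{prop:bundle} and let $W$ be their sum, which is full. Let $S\to\cM_U$ be the $G$-torsor of their frames, so that $\cM_U=[S/G]$. On a small neighborhood as in (F3), both bundles are induced from their fibers at $x$, by (F1) and (F2). Since $G_x$ acts faithfully on $W|_x$, the space $S$ is there the affine scheme $G\times^{G_x}\Spec B$. This holds at every point of $U$. So $S$ is affine, and $\cO(S)^G=\cO(U)$.

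A $G$-equivariant map $\iota\colon S\to R_m$ consists of $m$ endomorphisms of $W$ and $\kappa$ maps $W_{d_1}\to W_{d_2}$. We choose them in three stages.

First, by Lemma~\ref{lem:simple} there are simple $Q_3$-representations $T_i$ of dimension $d(E_i)$. Adding scalars to a loop, we make them pairwise non-isomorphic. Then $T=\bigoplus V_i\otimes T_i$ is a $G_x$-invariant structure of a representation on $W|_x$, and we extend it to $\cM_U$ by (F1). Since $T$ is semisimple and $\Aut(T)=G_x$, the closed orbit $O\subset S$ over $x$ maps isomorphically onto a closed orbit of $R_3$.

Second, the normal space of $O$ in $S$ is the $G_x$-representation
\[
\Ext^1(E,E)=\bigoplus_{i,j}\Hom(V_i,V_j)\otimes\Ext^1(E_i,E_j).
\]
As $W$ is full, it embeds equivariantly into $\End(W|_x)^{\oplus n}$ for some $n$. Let $J\subset\cO(S)$ be the ideal of $O$. The embedding is an invariant section of $(J/J^2)\otimes\cE nd(W)^{\oplus n}$. By (F1) it lifts to $n$ endomorphisms of $W$ vanishing at $x$. After we add them, $\iota$ is injective on tangent spaces along $O$.

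Third, we add scalar endomorphisms given by generators of the algebra $\cO(U)$. Then $\cO(R)^G\to\cO(U)$ is surjective. Properties (1) and (2) hold.

We show that $\iota$ is a closed immersion near $p$. By the first two stages, $\cO(R)\to\cO(S)/J^k$ is surjective for all $k$. Let $\overline B=\cO(S)/\mathfrak m_p\cO(S)$. By Krull's theorem the support of $\bigcap_kJ^k\overline B$ misses $O$, so it is empty by (F2). The isotypic components of $\cO(S)$ are finite $\cO(U)$-modules. Those of $\overline B$ are thus finite dimensional, and each injects into $\overline B/J^k\overline B$ for large $k$. Hence $\cO(R)\to\overline B$ is surjective. Apply Nakayama's lemma to finitely many isotypic components which generate the algebra $\cO(S)$. We obtain an invariant $h$ with $h(T)\ne0$ such that $\cO(R)_h\to\cO(S)_h$ is surjective, and we replace $U$ by $U_h$.

For (3), let $E'$ be any point of $\cM_U$, and put $\Theta=[\mathbb A^1/\C^*]$. By the Rees construction, maps $\Theta\to\cM$ sending $1$ to $E'$ correspond to finite $\Z$-filtrations of the complex $E'$ whose associated graded object lies in $\cB$. Since $\cB$ is closed under summands and extensions, these are the filtrations of $E'$ in $\cB$. Such maps are constant over $A$, so they lift to $\cM_U$. Likewise, maps $\Theta\to[R/G]$ sending $1$ to $\iota(E')$ correspond to filtrations by subrepresentations. They factor through $[R_h/G]$ because $h$ is invariant, and then through the closed substack $\cM_U$.

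So the filtrations of $E'$ and of $\iota(E')$ correspond to each other. Restricting the equality $[W_{d_j}]=[\cC_{d_j}]$ to $[0/\C^*]$ shows that a graded piece $F$ of the first corresponds to a graded piece of dimension $d(F)$ of the second. Thus the dimension vectors of subrepresentations of $\iota(E')$ are exactly the $d(F)$ for $F\subset E'$ in $\cB$. This proves (3).
\end{proof}

\subsection{Construction of the function}
\begin{prop}\label{prop:critical}
In Proposition~\ref{prop:embed}, suppose that $d$ has index $\kappa$. After shrinking $U$ and $R_h$, there is $\varphi\in\cO(R_h)^G$ such that $S=\Crit(\varphi)$ as d-critical loci.
\end{prop}
\begin{proof}
Let $I\subset\cO(R_h)$ be the ideal of $S$, and let $\tilde x\in S$ lie over $x$. The d-critical structure is an invariant element of $\cO(R_h)/I^2$. As $G$ is reductive, it has an invariant lift $\varphi$. The Jacobian ideal $I'$ of $\varphi$ is contained in $I$. Hence the Hessian of $\varphi$ at $\tilde x$ descends to a $G_x$-invariant quadratic form on
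\[
\mathsf N=T_{\tilde x}R/T_{\tilde x}S\cong\Ext^1_{Q_m}(T,T)/\Ext^1(E,E).
\]

For $i\neq j$, the formula \eqref{eq:euler}, the condition \eqref{eq:index} and Serre duality give
\begin{align*}
\ext^1(T_i,T_j)-\ext^1(T_j,T_i)&=\kappa\bigl(d_1(E_i)d_2(E_j)-d_2(E_i)d_1(E_j)\bigr)\\
&=-\chi(E_i,E_j)\\
&=\ext^1(E_i,E_j)-\ext^1(E_j,E_i).
\end{align*}
So $\Hom(V_i,V_j)$ and its dual $\Hom(V_j,V_i)$ have the same multiplicity in $\mathsf N$. The other irreducible summands of $\mathsf N$ are trivial or isomorphic to some $\mathfrak{sl}(V_i)$. Therefore $\mathsf N$ carries a non-degenerate invariant quadratic form.

Taking Hessians along the closed orbit $O$ gives an equivariant surjection from $I^2$ onto the sections of the homogeneous bundle with fiber $\Sym^2\mathsf N^\vee$. Thus $(I^2)^G\to(\Sym^2\mathsf N^\vee)^{G_x}$ is surjective. After changing $\varphi$ by an element of $(I^2)^G$, we may assume that its Hessian is non-degenerate on $\mathsf N$.

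Choose \'etale coordinates $(y,z)$ on $R$ at $\tilde x$ such that the $y_i$ lie in $I$ and the $dy_i$ form a basis of $\mathsf N^\vee$. Proposition~\ref{prop:joyce}, applied to $S\subset\{y=0\}$, shows that $I=(y,\partial_z\varphi)$ at $\tilde x$. So we can write
\[
\partial_{y_i}\varphi\equiv\sum_jc_{ij}y_j\pmod{(\partial_z\varphi)}.
\]
The functions $\partial_z\varphi$ vanish to order two at $\tilde x$. Hence $(c_{ij}(\tilde x))$ is the Hessian on $\mathsf N$, which is invertible. It follows that $y_i\in I'$, and so $I'=I$ at $\tilde x$.

The support of $I/I'$ is now a closed invariant subset of $R_h$ disjoint from $O$. Some invariant function vanishes on it and not on $O$, and we invert this function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nbhd}}
It remains to remove the localization at $h$ and to make $m$ uniform. Write $\varphi=\varphi_0/h^n$ with $\varphi_0\in\cO(R_m)^G$. We have $R_{m+2}=R_m\times\End(\C^{a+b})^2$. Write the two new endomorphisms as $y\cdot\mathrm{id}+y_0$ and $z\cdot\mathrm{id}+z_0$ with $y_0,z_0$ traceless, and set
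\[
g=\varphi_0z^n+y(1-hz)+\tr(y_0z_0)\in\cO(R_{m+2})^G.
\]
Since $\partial_yg=1-hz$, the critical locus of $g$ lies in $\{h\neq0\}$. On this open set put $z'=1-hz$. Then $\varphi_0z^n=\varphi\cdot(1-z')^n=\varphi+z'\psi$ for an invariant function $\psi$ independent of $y$. In the coordinates $z'$ and $y'=y+\psi$ we have
\[
g=\varphi+y'z'+\tr(y_0z_0).
\]
So the projection $\Crit(g)\to\Crit(\varphi)=S$ is an equivariant isomorphism of d-critical loci. The new endomorphisms are scalars on $\Crit(g)$, so subrepresentations are unchanged and Proposition~\ref{prop:embed}~(3) still holds. In the same way, we can increase $m$ by one without changing $U$, by adding an endomorphism $w$ and the term $\tr(w^2)$. As $A'$ is quasi-compact, every large $m$ works for all members of a finite cover.

Taking invariants gives the closed immersion $U\hookrightarrow Z$. Since $R^\pm\to Y^\pm$ is smooth and surjective, we have
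\[
M^\pm\times_AU=(\Crit(g)\cap R^\pm)/\overline G=\Crit(g\circ f^\pm),
\]
and the d-critical structures agree because their pull-backs do. The last assertion follows from Proposition~\ref{prop:model}. \qed

\subsection{Two consequences}
\begin{cor}\label{cor:flop}
If $\chi$ vanishes on $\Delta\times\Delta$, then $M^\theta\to A\leftarrow M^{-\theta}$ is an algebraic d-critical flop for every generic $\theta$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:dense}, some $\theta_d$ lies in the chamber of $\theta$, and $d$ has index zero.
\end{proof}

\begin{cor}\label{cor:nef}
Put $k_v=\chi(-,v)\in v^\perp$. If $\theta$ is generic and $k_v$ lies in the closure of its chamber, then $\omega^{\rm vir}$ is nef on $M^\theta$ over $A$.
\end{cor}
\begin{proof}
For $\theta_d$ in this chamber, $\lambda(\theta_d)$ is locally $\iota^*L$, so it is ample on $M^\theta$ over $A$. By Lemma~\ref{lem:dense} and additivity of $\lambda$, the bundle $\lambda(k_v)$ is nef over $A$. At a closed point \eqref{eq:poly}, the fiber of $\omega^{\rm vir}$ is
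\[
\bigotimes_{i,j}\det\Hom(V_i,V_j)^{\chi(E_i,E_j)}=\bigotimes_i(\det V_i)^{-2\chi(E_i,v)}.
\]
This is also the fiber of $\lambda(k_v)^{2}$. By (F1) and (F2), the two bundles are isomorphic locally on $A$.
\end{proof}

\section{Wall-crossing of Bridgeland semistable objects}\label{sec:bridgeland}
In this section we prove Theorem~\ref{intro:main}~(1) and Theorem~\ref{intro:mmp}.

Using the $\C$-action on $\Stab(X)$, we normalize all stability conditions $\tau$ near $\sigma$ so that $Z_\tau(v)=\sqrt{-1}$. Put $\theta_\tau=-\Re Z_\tau\in v^\perp$. Let $\cB$ be the category of $\sigma$-semistable objects of phase $1/2$. The support property shows that $\Delta$ is finite, and a multiple of a rational approximation of $\Im Z_\sigma$ serves as $\ell$. So we are in Setting~\ref{setting}, with $A=M_\sigma(v)$. We use another standard consequence of the support property (see \cite[Lemma~2.1]{MY}): for $\tau$ close to $\sigma$, the $\tau$-semistable objects of class $v$ and phase $1/2$ are exactly the $\theta_\tau$-semistable objects of $\cM$.

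\subsection{General points of walls}
\begin{thm}\label{thm:bridgeland}
Suppose that the saturation $\Lambda\subset\Gamma$ of the span of $\Delta$ has rank two. Let $\sigma^\pm$ lie in the two adjacent chambers, and take $e\in\Lambda$ with $\theta_{\sigma^+}(e)>0$. Then \eqref{intro:wall} is an algebraic d-critical flip, flop or inverse flip according as $\chi(e,v)$ is negative, zero or positive.
\end{thm}
\begin{proof}
Let $\ell_0\in\Lambda^\vee$ be primitive and positive on $\Delta$, and complete it to a basis $(\ell_0,u)$. For $N\gg0$, both members of the basis $(d_1,d_2)=(\ell_0,u+N\ell_0)$ are positive on $\Delta$. They extend to $\Gamma$ because $\Lambda$ is saturated. As $v$ is primitive, $d$ is positive.

A skew form on $\Lambda\cong\Z^2$ is an integer multiple of the determinant. So, after exchanging $d_1$ and $d_2$ if necessary, $d$ has some index $\kappa\ge0$. Then $\chi(e,v)=-\kappa\,\theta_d(e)$. The restrictions of $\theta_{\sigma^+}$ and $\theta_{\sigma^-}$ to $\Lambda$ are non-zero multiples of $\theta_d$ with opposite signs. If $\chi(e,v)=0$, then $\kappa=0$. If $\chi(e,v)<0$, then $\kappa>0$ and $M_{\sigma^\pm}(v)=M^{\pm\theta_d}$. If $\chi(e,v)>0$, then $\kappa>0$ and $M_{\sigma^\pm}(v)=M^{\mp\theta_d}$. In each case Theorem~\ref{thm:nbhd} applies.
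\end{proof}

\subsection{The relative d-critical MMP}
For arbitrary $\sigma$, the moduli space $M_\tau(v)$ for a general nearby $\tau$ depends only on the chamber of $\theta_\tau$ in the arrangement $\{e^\perp\}$ of Section~\ref{sec:setting}. Call a chamber \emph{minimal} if its closure contains $k_v$.

\begin{thm}\label{thm:mmp}
For every generic $\theta\in v^\perp$, a finite sequence of algebraic d-critical flips over $M_\sigma(v)$ takes $M^\theta$ to the moduli space of a minimal chamber. The moduli spaces of minimal chambers have $\omega^{\rm vir}$ nef over $M_\sigma(v)$, and any two of them are connected by algebraic d-critical flops over $M_\sigma(v)$.
\end{thm}
\begin{proof}
Up to a positive scalar, every $\theta'\in v^\perp$ equals $\theta_\tau$ for some $\tau$ close to $\sigma$. The direct sum of the $\tau$-stable factors of a $\tau$-semistable object of class $v$ lies in $\cM$. So the classes of these factors lie in $\Delta\cap\ker\theta'$. If $\theta'$ lies on exactly one hyperplane $e^\perp$, they lie in $\Q e+\Q v$. Crossing $e^\perp$ at $\theta'$ therefore either does not change the moduli space, or is a wall-crossing as in Theorem~\ref{thm:bridgeland} whose base $M_\tau(v)$ maps to $M_\sigma(v)$.

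Perturb $\theta$ so that the ray $\theta+tk_v$, $t\ge0$, avoids all intersections of two distinct hyperplanes. The ray crosses finitely many hyperplanes and ends in a minimal chamber. If it crosses $e^\perp$ at $t_0$, then $\chi(e,v)\neq0$ and
\[
(\theta+(t_0-\varepsilon)k_v)(e)=-\varepsilon\chi(e,v).
\]
By Theorem~\ref{thm:bridgeland}, each non-trivial crossing is a flip in the direction of increasing $t$.

The nefness is Corollary~\ref{cor:nef}. Any two minimal chambers are joined by a general path in a small neighborhood of $k_v$. This path crosses only hyperplanes $e^\perp$ with $\chi(e,v)=0$, so each non-trivial crossing is a flop.
\end{proof}

\section{One dimensional sheaves and stable pairs}\label{sec:curves}
In this section we return to the two cases of \cite[Theorem~1.1]{To}.

\subsection{D-critical flops for one dimensional sheaves}
Let $v=(0,0,\beta,1)$. For $B+\sqrt{-1}\omega$ in the complexified ample cone, let $\sigma_{B,\omega}$ be the stability condition on $\Coh_{\le1}(X)$ with slope $(\chi(F)-B\cdot[F])/\omega\cdot[F]$. As in \cite[Section~8.2]{To}, take $\sigma=\sigma_{B,\omega}$ and $\sigma^\pm=\sigma_{B\pm\varepsilon_B,\omega\pm\varepsilon_\omega}$, where $(\varepsilon_B,\varepsilon_\omega)$ is a small vector in a general direction. Here $M_\sigma(v)$ is a projective scheme.

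\begin{thm}\label{thm:one}
For these stability conditions, \eqref{intro:wall} is an algebraic d-critical flop.
\end{thm}
\begin{proof}
Let $\cB$ consist of the $\sigma$-semistable sheaves with the same slope as $v$. This is an instance of Setting~\ref{setting}, with $\ell=2H\cdot\ch_2$ for an ample divisor $H$. For $e\in\Delta$, the derivative of the slope of $e$ minus that of $v$, in the chosen direction, has the sign of $\theta(e)$ for a generic $\theta\in v^\perp$. Hence $M_{\sigma^\pm}(v)=M^{\pm\theta}$. The Euler form vanishes on one dimensional sheaves, so Corollary~\ref{cor:flop} applies.
\end{proof}

\subsection{D-critical flips for stable pairs}
We recall the setting of \cite[Sections~9.2--9.4]{To}. Fix an ample divisor $\omega$. Let $\cA_X$ be the extension closure of $\cO_X$ and $\Coh_{\le1}(X)[-1]$, which is the heart of a bounded t-structure on the triangulated category it generates. Define linear forms on $\Gamma$ by
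\[
r=\mathrm{rank},\qquad \delta=-\omega\cdot\ch_2,\qquad \nu=-\chi(\cO_X,-).
\]
Thus $\delta(F[-1])=\omega\cdot[F]$ and $\nu(F[-1])=\chi(F)$ for $F\in\Coh_{\le1}(X)$. For $v=(1,0,-\beta,-n)$ and $t\in\R$, put
\[
\theta=(\omega\cdot\beta)\,r-\delta,\qquad \vartheta_t=\nu-nr+t\theta.
\]
Let $\cB_t\subset\cA_X$ consist of the objects on which $\vartheta_t$ vanishes and all of whose subobjects satisfy $\vartheta_t\le0$. An object of class $v$ lies in $\cB_t$ exactly when $\nu\le t\delta$ on its rank zero subobjects and $\nu\ge t\delta$ on its rank zero quotients. This is the $\mu_t^\star$-semistability of \cite{To}.

The category $\cB_t$ is closed under kernels, cokernels and extensions. The form $\ell=r+2\delta$ is positive on its non-zero objects, since $\vartheta_t>0$ on shifts of non-zero zero dimensional sheaves. The set $\Delta$ is finite because there are finitely many curve classes of bounded degree. Condition (1) of Setting~\ref{setting} is in \cite[Section~9.3]{To}. We write $A_t=A_t(\beta,n)$ for the good moduli space, denoted $M_t^\star(\beta,n)$ there.

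There are finitely many walls $t$, all rational, and $A_t$ is the space $P_n(X,\beta)$ of stable pairs for $t\gg0$ \cite[Proposition~9.7, Lemma~9.9]{To}. For $\cB=\cB_t$ and $0<\varepsilon\ll1$ we have $A_{t\pm\varepsilon}=M^{\pm\theta}$, as in the proof of \cite[Lemma~9.12]{To}.

\begin{thm}\label{thm:PT}
For every wall $t$, the diagram $A_{t+\varepsilon}\to A_t\leftarrow A_{t-\varepsilon}$ consists of projective schemes. It is an algebraic d-critical flip if $t>0$, an algebraic d-critical flop if $t=0$, and the inverse of an algebraic d-critical flip if $t<0$. For $t>0$ one can take $\kappa=a=1$ in the model \eqref{dia:model}.
\end{thm}
\begin{proof}
Projectivity is Proposition~\ref{prop:projective} below. For classes of objects of $\cA_X$, Riemann--Roch gives
\[
\chi(e,e')=-\bigl(r(e)\nu(e')-\nu(e)r(e')\bigr).
\]
A rank zero class in $\Delta$ satisfies $\nu=t\delta$ and $\delta>0$. If $t>0$, then $d=(r,\nu+Nr)$ is positive of index one for $N\gg0$. Both $\theta_d$ and $\theta$ are negative on the rank zero classes of $\Delta$. They are therefore positive on its rank one classes other than $v$, so they lie in the same chamber. If $t<0$, then $d=(Nr-\nu,r)$ is positive of index one, and $\theta_d$ lies in the chamber of $-\theta$. In both cases we apply Theorem~\ref{thm:nbhd}. If $t=0$, then $\nu=nr$ on $\Delta$, so $\chi$ vanishes there and Corollary~\ref{cor:flop} applies.
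\end{proof}

The next example shows that an arbitrary diagram $M^\theta\to A\leftarrow M^{-\theta}$ need not be a flip or a flop, even in the generalized sense.

\begin{exam}\label{exam:fail}
Let $X$ have Picard number at least two. Choose disjoint smooth curves $C_1,C_2$ with linearly independent classes, and line bundles $F_i$ on $C_i$ with $h^0(F_i)\ge2$ and $\chi(F_1)>0>\chi(F_2)$. For instance, $C_2$ can be a complete intersection of large degree and $F_2$ the restriction of a fixed very ample bundle. Choose $B\in H^2(X,\Q)$ with $B\cdot C_i=\chi(F_i)$, and replace $\chi(F)$ by $\chi(F)-B\cdot[F]$ in the definition of $\mu_t^\star$.

The stable pairs $\cO_X\to F_1\oplus F_2$ are stable for small $t>0$. At $t=0$ they all degenerate to $\cO_X\oplus F_1[-1]\oplus F_2[-1]$. So $\pi^+$ contracts their parameter space $\mathbb PH^0(F_1)\times\mathbb PH^0(F_2)$. By the computation in Corollary~\ref{cor:nef}, $\omega^{\rm vir}$ restricts to $\cO(-2\chi(F_1),-2\chi(F_2))$ on it. This bundle is not ample, anti-ample or numerically trivial. In any chart $\omega^{\rm vir}$ is the restriction of $\omega_{Y^+}^{2}$. Hence neither the diagram nor its inverse is a d-critical generalized flip, flop or MFS.
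\end{exam}

\subsection{Projectivity of the bases}
It remains to prove the following proposition, which ensures that the charts in Theorem~\ref{thm:PT} are Zariski local on $A_t$ itself. Step 1 of the proof is a variant of the positivity lemma of \cite{BM}, and Step 3 follows \cite[Lemma~1.16]{MY}.

\begin{prop}\label{prop:projective}
The space $A_t(\beta,n)$ is a projective scheme for every $t$.
\end{prop}
\begin{proof}
We may assume $t\in\Q$, and we write $\Q$-line bundles additively. Put $\eta=\omega^2\cdot c_1$. The forms $r,\eta,\delta,\nu$ span the same space as the forms $\chi(\cO_X(j\omega),-)$. On this space we define $\lambda$ using the line bundles $\cO_X(j\omega)$ as the objects $P_u$. The bundles $L_t=\lambda(\vartheta_t)$ and $H=\lambda(\eta)$ have trivial stabilizer actions at closed points, so they descend to $A_t$ \cite[Theorem~10.3]{Al}. Call a proper subvariety \emph{vertical} if $H$ is numerically trivial on it. We prove:
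\begin{itemize}
\item[$(*)$] $A_t$ is proper, $H$ becomes semiample after pull-back by a proper surjective morphism, and $L_t+NH$ is ample for $N\gg0$.
\end{itemize}
Given the first two conditions, $H$ is semiample on the normalization, by Stein factorization and taking norms. The third condition then says that $L_t$ is ample on the fibers of the associated morphism. By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem~3.11]{Ko}, it holds if and only if $L_t^{\dim V}\cdot V>0$ for all vertical $V$.

\emph{Step 1: if $t$ is not a wall, then $L_t$ is nef on vertical curves.} A map from a smooth projective curve $C$ to $A_t$ lifts to a family $\cE$ on $X\times C$, by Tsen's theorem. Let $q\colon X\times C\to X$ be the projection and put $E'=\mathbf Rq_*(\cE\otimes\cO_C(k))$ for $k\gg0$. By Riemann--Roch on $C$, we have $\deg\lambda(u)=-u(E')$ whenever $u(v)=0$.

On each fiber, $\cH^0$ is an ideal sheaf and $\cH^1$ has dimension at most one. So, after a twist from $C$, we have $\cH^0(\cE)=I_\Sigma$, where $\Sigma$ and the support of $\cH^1(\cE)$ have dimension at most two. Then $\deg H=\omega^2\cdot([\Sigma]+[\cH^1(\cE)])$. If $\deg H=0$, both supports have images of dimension at most one in $X$. In that case $E'\in\cA_X$, because it is an iterated extension of copies of $\cO_X$ and the shifted push-forwards of $\cO_\Sigma(k)$ and $\cH^1(\cE)(k)$.

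Suppose that $\vartheta_t(E')>0$. Choose $F\subset E'$ with $\vartheta_t(F)>0$ and $\ell(F)$ minimal. The image of a non-zero map $F\to\cE_c$ would have $\vartheta_t\le0$, hence $\ell>0$, and its kernel would contradict minimality. So $\Ext^{\le0}(F,\cE_c)=0$ for all $c\in C$. By base change $\Hom(F,E')=0$, which is absurd. Thus $\deg L_t=-\vartheta_t(E')\ge0$.

\emph{Step 2: the spaces given by GIT.} On $P_n(X,\beta)$, and on the moduli space of semistable one dimensional sheaves $F$ of slope $t$ and fixed class (regarded as objects $F[-1]$), the bundle $\lambda(r)$ is trivial. The bundle $H$ is semiample there: a complete intersection of two divisors in $|j\omega|$ gives a determinantal section of a multiple of $H$, which is non-zero where the support of $F$ misses this curve.

Simpson's construction \cite{Si} polarizes the second space by $\lambda(u)$, where
\[
u=P(j)\chi(\cO_X(-j'\omega),-)-P(j')\chi(\cO_X(-j\omega),-),\qquad j'\gg j\gg0,
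\]
and $P$ is the Hilbert polynomial of $F$. Modulo $r$ and $\eta$, this $u$ is a positive multiple of $\vartheta_t$. So these spaces satisfy the analogue of $(*)$.

Le Potier's construction \cite{LP} (see also \cite{ST}) polarizes $P_n(X,\beta)$ by $\lambda(u)$ for some $u$ in the span of $r,\eta,\delta,\nu$. Adding a multiple of $r$, we may assume $u(v)=0$. For small $c>0$, the form $\vartheta_t-cu$ is, modulo $\eta$, a positive multiple of $\vartheta_{t'}$ with $t'$ close to $t$. By Step 1, for $t\gg0$ the bundle $L_t$ is the sum of a nef and an ample bundle on each vertical subvariety. So $(*)$ holds for $t\gg0$. Since $L_t$ is affine in $t$, Step 1 also shows that $(*)$ holds at all rational points of a chamber once it holds at one.

\emph{Step 3: crossing a wall.} We use induction on $\omega\cdot\beta$, and then descending induction on the walls. Let $t$ be a wall and assume $(*)$ for $A_{t+\varepsilon}$. The strictly semistable locus of $A_t$ is covered by finitely many direct sum maps. Their sources are products of some $A_t(\beta',n')$ with $\omega\cdot\beta'<\omega\cdot\beta$ and a moduli space of sheaves as in Step 2. Both $L_t$ and $H$ pull back to the sums of the corresponding bundles on the factors. Together with $A_{t+\varepsilon}$, these spaces cover the separated space $A_t$. This proves the first two conditions of $(*)$ for $A_t$, and the required inequality for vertical $V$ inside the strictly semistable locus.

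Apply Proposition~\ref{prop:embed} to $d=(r,r+2\delta)$, for which $\theta_d=2\theta$. It shows that the maps $A_{t\pm\varepsilon}\to A_t$ are proper, are isomorphisms over the stable locus, and have $\pm\lambda(\theta)$ relatively ample. It also shows that, locally on $A_t$, a multiple of $\lambda(\theta)$ is generated on $\cM^\theta$ by sections defined on the whole of $\cM$.

Let $V\subset A_t$ be vertical and meet the stable locus. Take a smooth projective birational model $\widetilde V$ which maps to both spaces $A_{t\pm\varepsilon}$, and let $\lambda^\pm$ be the two pull-backs of $\lambda(\theta)$. They are identified over the stable locus. By the preceding paragraph, this identification takes local generators of a multiple of $\lambda^+$ to regular sections of the same multiple of $\lambda^-$. So $D=\lambda^--\lambda^+$ is effective. On $\widetilde V$ we have
\[
2L_t=L_{t+\varepsilon}+L_{t-\varepsilon}+\varepsilon D.
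\]
The first summand is big by $(*)$ for $A_{t+\varepsilon}$, and the second is nef by Step 1. So $L_t$ is big. It is also nef, as the limit of the $L_{t+\varepsilon}$. Hence $L_t^{\dim V}\cdot V>0$, and $(*)$ holds for $A_t$. Finally, $L_t+NH-\varepsilon\lambda(\theta)$ is ample on $A_{t-\varepsilon}$ for small $\varepsilon$, which gives $(*)$ below the wall.
\end{proof}

\end{document}
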